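\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathcal{T}}

\title{Minimal subshifts whose automorphism groups have exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct minimal subshifts of polynomial complexity whose automorphism groups contain lamplighter groups, and find the exact complexity at which this becomes possible. If $F$ is a nontrivial finite abelian group, then
\[ F \wr \Z^d \]
acts faithfully by automorphisms on a minimal subshift of complexity $O(\varphi(n))$ if and only if $\varphi(n)/n^{d+1} \to \infty$. If $F$ is not abelian, there is no such action in zero entropy, and for $d \geq 2$ there is none on any minimal subshift. We also show that at complexity $O(n^2)$, every finitely generated group of automorphisms of a minimal subshift is virtually abelian.
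\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet and let $\sigma$ be the left shift on $A^\Z$. A subshift is a closed set $X \subset A^\Z$ with $\sigma(X) = X$, and its automorphism group $\Aut(X)$ consists of the homeomorphisms of $X$ that commute with $\sigma$. A central problem is to find out which groups occur inside $\Aut(X)$, and how the answer depends on the dynamics and on the complexity $p_X(n)$, the number of words of length $n$ in $X$.

When the subshift is not required to be minimal, large groups are easy to come by. Automorphism groups of full shifts and of mixing shifts of finite type contain free groups \cite{He69,BoLiRu88}, and many wreath products act on full shifts \cite{Sa23}. Even the complexity $(n+1)^2$ allows a free semigroup, by an example of Salo and Schraudner (see \cite{CyKrSlow}).

The minimal case has looked very different. At linear complexity the group is virtually $\Z$ \cite{CyKrLin,DDMP16}. Salo \cite{Sa14} found a Toeplitz subshift of subquadratic complexity whose group is not finitely generated. Further abelian groups were realized in \cite{DDMP17}, and all countable locally finite groups were realized as $\Aut(X)/\langle\sigma\rangle$ in \cite{PaSc}. In the other direction, Cyr and Kra proved that there is no free semigroup when $\liminf p_X(n)/n^2 = 0$ \cite{CyKrSlow}. They also proved that for minimal subshifts of polynomial complexity, finitely generated torsion-free subgroups are virtually nilpotent \cite{CyKrStr}. Zero entropy excludes exponentially distorted elements \cite{CFKP}. Callard and Salo \cite{CaSa} summarized the situation by noting that the known examples for minimal subshifts were locally virtually abelian, while no restriction valid for all minimal subshifts was known.

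We prove the following (see Theorems~\ref{thm:Necessary}, \ref{thm:Nonabelian} and~\ref{thm:Main}).

\begin{theorem}
\label{thm:Lamplighters}
Let $F$ be a nontrivial finite group and $d \geq 1$.
\begin{enumerate}
\item Suppose $F$ is abelian, and let $\varphi : \N \to (0,\infty)$. There is a minimal subshift $X$ with $p_X(n) = O(\varphi(n))$ and $F \wr \Z^d \leq \Aut(X)$ if and only if $\varphi(n)/n^{d+1} \to \infty$.
\item Suppose $F$ is not abelian. If $X$ is minimal and $F \wr \Z^d \leq \Aut(X)$, then $d = 1$ and $X$ has positive entropy.
\end{enumerate}
\end{theorem}

We know of no earlier minimal subshift, of any entropy, whose automorphism group has a subgroup of exponential growth. The first part also shows that torsion-freeness cannot be dropped from the theorem of Cyr and Kra on polynomial complexity. The second part gives a restriction with no assumption on entropy. It is due to minimality, since all the groups $F \wr \Z^d$ act on non-minimal subshifts.

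The change in behavior at quadratic complexity is abrupt (see Theorem~\ref{thm:Quadratic} and Section~\ref{sec:Example}).

\begin{theorem}
\label{thm:Threshold}
If $X$ is minimal and $\liminf p_X(n)/n^2 < \infty$, then every finitely generated subgroup of $\Aut(X)$ is virtually $\Z^k$ with $k \leq 2$.

If $\omega(n) \to \infty$, then continuum many non-isomorphic finitely generated groups, all of exponential growth and none virtually solvable, embed in automorphism groups of minimal subshifts with $p_X(n) \leq n^2 \omega(n)$ for large $n$.
\end{theorem}

As in \cite{Sa14}, our examples come from repeatedly inserting a subshift into a periodic skeleton. There, an automorphism pushed into the holes of the skeleton acquires a larger radius. We keep the radius fixed by letting the skeleton run a program which applies the automorphism slowly. This is self-simulation in the manner of G\'acs \cite{Ga01}, which Hochman \cite{Ho11} used to construct automorphisms of subshifts, and reversibility is obtained as in \cite{Be73}. The simulation supplies clocks of all scales, and these decide where the lamp generators act. Minimality is obtained by twisting blocks of lamps, as for generalized Morse sequences \cite{Ke68} (see also \cite{PaSc}). Our lower bounds for polynomial complexity start from a lemma of Cyr and Kra \cite{CyKrStr}.

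\section{Preliminaries}

A nonempty subshift is \emph{minimal} if it has no nonempty proper subshift. Every nonempty subshift contains a minimal one, and in a minimal subshift every word occurs with bounded gaps. The \emph{entropy} of $X$ is $\lim \frac1n \log p_X(n)$.

An automorphism $g$ has \emph{radius} $r$ if $(gx)_0$ is determined by $x_{[-r,r]}$. Every automorphism has a radius \cite{He69}, and radii add under composition. If $X$ is infinite, then $\sigma^m$ has no radius less than $|m|$: otherwise all long words would extend uniquely in one direction, and $X$ would be finite.

\begin{lemma}
\label{lem:Free}
Let $X$ be minimal and $E \subset \Aut(X)$ finite. There is $R$ such that for all $x \in X$ and all intervals $J$ with $|J| \geq R$, the words $(gx)_J$ for $g \in E$ are pairwise distinct.
\end{lemma}

\begin{proof}
The fixed points of an automorphism form a subshift, so only the identity has any. The claim follows by compactness and shift-invariance.
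\end{proof}

The \emph{wreath product} $F \wr K$ is $(\bigoplus_K F) \rtimes K$. The coordinates of $\bigoplus_K F$ are called \emph{lamps}, and $F_v$ is the copy of $F$ at $v$. We generate $F \wr \Z^d$ by $F_0$ and the vectors $\pm e_1, \ldots, \pm e_d$. An element of $\bigoplus F$ with $k$ nontrivial lamps then has word length at most $k$ plus the length of any closed walk from the origin that visits them. For nontrivial $F$, the group $F \wr \Z^d$ has exponential growth and trivial center.

We use two further results. A finitely generated group whose balls of radius $\rho$ have size $O(\rho^2)$ is virtually $\Z^k$ with $k \leq 2$, by Gromov's theorem \cite{Gr81} and the growth formula for nilpotent groups \cite{Ba72}. If a function of $N$ independent variables changes by at most $L$ when one variable is changed, then it differs from its mean by more than $s$ with probability at most $2\exp(-2s^2/(NL^2))$ \cite{Mc89}.

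\section{Minimal subshifts and lower bounds on complexity}

We begin with a version of the argument in \cite[Section~3]{CyKrStr}, arranged so that it needs the complexity bound only along a subsequence.

\begin{lemma}
\label{lem:Rigid}
Let $X$ be minimal with $\liminf p_X(n)/n^D < \infty$. There are $c, C > 0$ such that for arbitrarily large $n$ we have $p_X(n) \leq Cn^D$, and there are a point $x \in X$ and a finite group $H \leq \Aut(X)$ with the following property. If $g, g'$ and their inverses have radius $cn$, and $(gx)_{[1,n]} = (g'x)_{[1,n]}$, then $g^{-1}g' \in H$.
\end{lemma}

\begin{proof}
Choose $C$ so that $p_X(N) \leq CN^D$ for infinitely many $N$. For such $N$, let $n$ minimize $p_X(n)/n^{D+1}$ over $[1,N]$. The minimum is at most $C/N$. Thus $p_X(n) \leq Cn^D$, and $n \to \infty$ as $N \to \infty$.

Take $0 < c < 1/6$ with $(1-6c)^{D+1} > 1/2$, and let $e = \lfloor 3cn \rfloor$. By the choice of $n$ we have $p_X(n-2e) > p_X(n)/2$. So some word $w$ of length $n-2e$ has only one extension by $e$ symbols on each side. Let $U = \{x \in X \mid x_{[e+1,n-e]} = w\}$. All points of $U$ agree on $[1,n]$.

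Let $\Sigma$ consist of the automorphisms $g$ such that $g^{\pm1}$ have radius $e$ and $gU \cap U \neq \emptyset$. Then $gU = U$ for $g \in \Sigma$. We show that $H = \langle \Sigma \rangle$ is finite. Let $R$ bound the gaps between occurrences of $w$, and for $0 < j \leq R$ let $U_j = U \cap \sigma^{-j}U$. If $y \in U_j$ and $g \in \Sigma$, then $y_{[1,n+j]}$ determines $(gy)_{[1,n+j]}$: the first and last $e$ symbols are known because $gy \in U_j$, and the others are given by the local rule. So $H$ acts on the finite set of these words. Every point is covered by such words, so the action is faithful.

Now take any $x \in U$. If $gx$ and $g'x$ agree on $[1,n]$, then applying $g^{-1}$ shows $g^{-1}g'x \in U$. For large $n$ we have $2cn \leq e$, and then $g^{-1}g' \in \Sigma$.
\end{proof}

The finite group $H$ hides elements from the count of words. The next two proofs recover a factor from them using Lemma~\ref{lem:Free}.

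\begin{theorem}
\label{thm:Quadratic}
If $X$ is minimal and $\liminf p_X(n)/n^2 < \infty$, then every finitely generated $G \leq \Aut(X)$ is virtually $\Z^k$ with $k \leq 2$.
\end{theorem}

\begin{proof}
We may assume that $X$ is infinite, $\sigma \in G$, and $G/\langle\sigma\rangle$ is infinite. Fix a finite symmetric generating set containing $\sigma$, whose elements have radius $r \geq 1$. Let $B_\rho$ be the ball of radius $\rho \geq 1$. Take $n, x, H$ from Lemma~\ref{lem:Rigid}, with $n$ large compared to $\rho$, and replace $H$ by $H \cap G$.

The graph of left cosets of $\langle\sigma\rangle H$ is infinite and connected. So for each $j \geq 0$ there is $g_j \in B_{3\rho j}$ whose coset is at distance exactly $3\rho j$ from the trivial coset. Consider the elements
\[ f \sigma^{3r\rho i} g_j, \qquad f \in B_\rho, \quad 0 \leq i, j \leq \frac{cn}{7r^2\rho}. \]
They and their inverses have radius $cn$. Suppose the triples $(f,i,j)$ and $(f',i',j')$ send $x$ to points that agree on $[1,n]$. Then the two elements are in the same coset of $H$. The cosets of $g_j$ and $g_{j'}$ are at distance at most $2\rho$, so $j = j'$. Next, $f'^{-1}f\sigma^{3r\rho(i-i')}$ lies in $g_jHg_j^{-1}$, so it has some finite order $k$. Then $\sigma^{3r\rho(i-i')k}$ has radius $2r\rho k$, so $i = i'$. Finally $f = f'$ by Lemma~\ref{lem:Free}.

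It follows that $|B_\rho| \, (cn/(7r^2\rho))^2 \leq Cn^2$. As $c$, $C$ and $r$ do not depend on $\rho$, we have $|B_\rho| = O(\rho^2)$.
\end{proof}

\begin{theorem}
\label{thm:Necessary}
If $X$ is minimal and $F \wr \Z^d \leq \Aut(X)$ for a nontrivial finite group $F$, then $p_X(n)/n^{d+1} \to \infty$.
\end{theorem}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:Rigid} with $D = d+1$. Since $F \wr \Z^d$ is infinite and has trivial center, $\Aut(X)$ contains $\langle\sigma\rangle \times (F \wr \Z^d)$, which projects onto $\Z^{d+1}$. Let $r \geq 1$ be a radius for the generators, and let $E \subset \bigoplus F$ be finite. For large $n$, the elements $f\sigma^i\theta$ with $f \in E$, $\theta \in \Z^d$ and $|i| + |\theta|_1 \leq cn/(2r)$ have radius $cn$, as do their inverses. If two of them send $x$ to points that agree on $[1,n]$, their quotient has finite order. They then have the same $(i,\theta)$, and the same $f$ by Lemma~\ref{lem:Free}. Thus $|E| c' n^{d+1} \leq Cn^{d+1}$ for some $c' > 0$ independent of $E$. This fails for large $E$.
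\end{proof}

We turn to non-abelian lamps. Suppose $F \wr \Z^d \leq \Aut(X)$, and let $r \geq 1$ be a radius for the generators.

\begin{lemma}
\label{lem:Dimension}
Suppose $X$ is minimal and $F$ is finite and not abelian. There is $R$ with the following property. If $V \subset \Z^d$ consists of vectors with $|v|_1 \leq m$, and all elements of $\Lambda = \prod_{v \in V} F_v$ have radius $\rho$, then
\[ p_X(2(R + rm + \rho) + 1) \geq 2^{|V|/2}. \]
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:Free} for $E = F_0$, and let $J = [-R-rm, R+rm]$. By conjugation, the words $(ax)_J$ for $a \in F_v$ are pairwise distinct for all $x \in X$ and $v \in V$. Call $x$ and $x'$ equivalent if $(gx)_J = (gx')_J$ for all $g \in \Lambda$. There are at most $p_X(|J| + 2\rho)$ classes, $\Lambda$ permutes them, and each $F_v$ permutes them freely.

Consider the complex permutation representation on the classes. The commutator subgroup of $F_v$ is nontrivial and acts freely, so its fixed vectors make up at most half of the dimension. Decompose the representation into irreducibles, each of the form $\bigotimes_{v} \pi_v$. The commutator subgroup of $F_v$ acts trivially on those with $\dim \pi_v = 1$. Averaging over $v$, we find an irreducible with $\dim \pi_v \geq 2$ for at least half of all $v \in V$. Its dimension is at least $2^{|V|/2}$.
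\end{proof}

For $d = 2$, word length gives the radius $O(n^2)$ for the lamps in a square of side $n$. To use the previous lemma we need to improve on this. Minimality plays no role here.

\begin{lemma}
\label{lem:Radius}
Let $F$ be finite, $d = 2$ and $h \geq 1$. If $n$ is a large enough multiple of $h$, then all elements of $\Lambda = \prod_{v \in [1,n]^2} F_v$ have radius $16rn^2/h$.
\end{lemma}

\begin{proof}
Fix distinct $x, x' \in X$, and for $g \in F \wr \Z^2$ let
\[ \nu(g) = \min \{ |i| \mid (gx)_i \neq (gx')_i \}. \]
It is enough to show that on $\Lambda$, the function $\nu$ is everywhere within $8rn^2/h$ of its average. How large $n$ must be will not depend on $x$ and $x'$.

We have $|\nu(g'g) - \nu(g)| \leq r|g'|$, where $|g'|$ is the word length. Let $\ell = 6h^2n$. The \emph{type} of $g$ is the function $g' \mapsto \nu(g'g) - \nu(g)$ on the ball of radius $\ell$. It is determined by $\min(\nu(g), r\ell)$ and the symbols of $gx$ and $gx'$ within distance $2r\ell$ of $\pm\nu(g)$. So there are at most $e^{Cn}$ types, where $C$ depends only on $h$, $r$ and the alphabet.

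Cut the square into $m = n/h$ horizontal strips of height $h$, so that $\Lambda = \Lambda_1 \times \cdots \times \Lambda_m$. An element of $\Lambda_j$ with $k$ nontrivial lamps has length at most $4n + 2hk \leq \ell$: walk along the strip and make a detour for each lamp. Fix $g$ and $j$, and let $\psi(\xi) = \nu(\xi g)$ for $\xi \in \Lambda_j$. Writing $\mathrm{dist}$ for the Hamming distance on $\Lambda_j = F^{nh}$, put
\[ \tilde\psi(\xi) = \min_{\xi'} \, (\psi(\xi') + 2rh \, \mathrm{dist}(\xi,\xi')). \]
Then $\psi - 4rn \leq \tilde\psi \leq \psi$, and $\tilde\psi$ changes by at most $2rh$ when one lamp is changed. Call $\xi$ \emph{bad} for $(g,j)$ if $\psi(\xi)$ differs from the average of $\psi$ by more than $5rn$. Concentration for $\tilde\psi$ shows that the proportion of bad elements is at most $\beta = 2e^{-n/(2h^3)}$. The set of bad elements depends only on $j$ and the type of $g$.

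Now fix $g_0 \in \Lambda$. For $J \subset [1,m]$, choose $\xi_j \in \Lambda_j$ for $j \in J$ uniformly and independently. Let $g = (\prod_{j \in J} \xi_j) g_0$, and let $E(J)$ be the expectation of $\nu(g)$. Thus $E(\emptyset) = \nu(g_0)$, and $E([1,m])$ is the average of $\nu$ over $\Lambda$. Call $j \in J$ \emph{exceptional} if $\xi_j^{-1}$ is bad for $(g,j)$.

Let $\delta = 1/(6h^2)$, so that $\delta\ell = n$. Summing over types and over sets of indices, the probability that at least $\delta^2 m$ indices are exceptional is at most $e^{Cn} 2^m \beta^{\delta^2 m}$. This is less than $\delta$ for large $n$. So if $|J| \geq \delta m$, the expected number of exceptional indices is at most $2\delta|J|$, and some $j \in J$ is exceptional with probability at most $2\delta$.

The difference $E(J \setminus \{j\}) - E(J)$ is the expectation of
\[ \nu(\xi_j^{-1}g) - \frac{1}{|\Lambda_j|}\sum_{\xi \in \Lambda_j} \nu(\xi g). \]
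In absolute value this is always at most $r\ell$, and it is at most $5rn$ unless $j$ is exceptional. We can therefore remove indices from $[1,m]$ one at a time, changing $E$ by at most $5rn + 2\delta r\ell = 7rn$ in each step, until fewer than $\delta m$ remain. Removing those changes $E$ by at most $\delta m r\ell = rnm$. The total change is at most $8rnm = 8rn^2/h$.
\end{proof}

\begin{theorem}
\label{thm:Nonabelian}
Let $F$ be finite and not abelian. If $X$ is minimal and $F \wr \Z^d \leq \Aut(X)$, then $d = 1$ and $X$ has positive entropy.
\end{theorem}

\begin{proof}
Restrict first to $F \wr \Z$. The elements supported on $[1,n]$ have radius $3rn$, so Lemma~\ref{lem:Dimension} gives $p_X(2R + 8rn + 1) \geq 2^{n/2}$, and the entropy is positive. If $d \geq 2$, restrict to $F \wr \Z^2$. Lemmas~\ref{lem:Dimension} and~\ref{lem:Radius} give
\[ |A|^{32rn^2/h + O(n)} \geq 2^{n^2/2} \]
for large multiples $n$ of $h$. This is false if $h$ is large.
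\end{proof}

\section{A self-simulating subshift}

A \emph{row} is an element of $(\{0,1\}^5)^\Z$. We view it as five binary tracks: a \emph{mark} track, a \emph{trigger} track, and three \emph{work} tracks. An \emph{instruction} is either a \emph{gate}, which applies one permutation of $\{0,1\}^5$ in every cell, or a shift of a single work track by one cell to the left or right. There are finitely many instructions. They are invertible, and they and their inverses have radius $1$.

\begin{definition}
A \emph{diagram} consists of instructions $(\pi_s)_{s \in \Z}$ and an array $x : \Z^2 \to \{0,1\}^5$ such that $\pi_s$ maps the row $x(\cdot,s)$ to the row $x(\cdot,s+1)$. Its \emph{code} is the sequence
\[ y_i = (\pi_i, \, x(2i-1,i), \, x(2i,i), \, x(2i+1,i)). \]
The set of codes is denoted by $Y$.
\end{definition}

\begin{lemma}
A diagram is determined by its code.
\end{lemma}

\begin{proof}
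All instructions are known. Suppose that for all $i$, row $i$ is known on $[2i-a,2i+a]$, where $a \geq 1$. Then row $i+1$ is known at $2i-a+1 = 2(i+1)-a-1$, and row $i-1$ is known at $2i+a-1 = 2(i-1)+a+1$. So $a$ can be replaced by $a+1$.
\end{proof}

We identify diagrams with their codes. Then $Y$ is a subshift, $\sigma$ is translation by $(2,1)$, and translation by $(0,1)$ is an automorphism $t$ of $Y$. Let $\tau(y)$ be the trigger bit of $x(0,0)$.

Fix $d \geq 1$. For $v = (i,\theta) \in \Z \times \Z^d$, let $T^v$ act on $Y^d$ by $\sigma^i t^{\theta_e}$ in the $e$th component. Extend $\tau$ to $Y^d$ by multiplying over the components. Let $o \in Y^d$ be the point whose cells are all zero and whose instructions are all the identity.

\begin{lemma}
\label{lem:Simulation}
There are integers $C_0 \geq 4$ and $C_1 \geq 3$ as follows. Let $n \geq C_0$ be even, let $P_1, \ldots, P_d \in [C_0n, 2^dC_0n]$ be integers, and put
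\[ M(i,\theta) = (ni, \; P_1\theta_1 - ni, \; \ldots, \; P_d\theta_d - ni), \qquad \Delta = [0,n) \times \prod_e [0,P_e). \]
There is a continuous map $\Phi : Y^d \to Y^d$ such that:
\begin{enumerate}
\item \label{it:Equiv} $\Phi \circ T^u = T^{Mu} \circ \Phi$ for all $u \in \Z^{d+1}$.
\item \label{it:Trigger} For $v = (i,\theta)$, the value $\tau(T^v\Phi(y))$ is $1$ if $i \equiv 1 \bmod n$, it is $\tau(T^uy)$ if $v = Mu$, and it is $0$ otherwise.
\item \label{it:Mark} The symbol $(T^{(i,\theta)}\Phi(y))_0$ determines whether $n \mid i$.
\item \label{it:Blank} For some $u^*$ with first coordinate $n/2$, all points $T^{u^*}\Phi(y)$ agree with $o$ on $[-n/10,n/10]$.
\item \label{it:Local} If $v \in \Delta$ and $\ell \geq n$, then $(T^v\Phi(y))_{[-\ell,\ell]}$ is determined by $v$ and $y_{[-C_1\ell/n, C_1\ell/n]}$.
\item \label{it:Few} If $\ell \leq Kn$, the points $T^v\Phi(y)$, for all $v$ and $y$, together contain at most $C(K)\ell^{d+1}$ words of length $\ell$. The constant $C(K)$ does not depend on $n$ or the $P_e$.
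\end{enumerate}
\end{lemma}

\begin{proof}
We define $\Phi$ separately in each component, and write $P$ for $P_e$. ``Bounded'' means bounded independently of $n$ and $P$.

Write the symbols of $Y$ as binary words of a fixed length $b \geq 3$, with the trigger bit of the middle cell first. For $y \in Y$, let $R(y)$ be the row which, for each $j \in \Z$, has
\begin{itemize}
\item a mark in column $2nj$,
\item the word for $y_j$ on the first work track, starting in column $2nj$,
\item the first bit of that word on the trigger track in column $2nj$, and
\item a $1$ on the trigger track in column $2nj+2$,
\end{itemize}
and is zero elsewhere. We describe a program of $P$ instructions that takes $R(y)$ to $R(ty)$.

A \emph{move} adds to the cell $2nj+\gamma$ of one work track, for all $j$ at once, the product of at most two cells $2nj+\alpha$ and $2nj+\alpha'$ taken from the other work tracks, one from each. The empty product is $1$. To perform a move, shift the tracks so that these cells are under the marks, apply a gate controlled by the mark, and shift back. We use only offsets of the form $2nq + q'$ with $q$ and $q'$ bounded. A move thus takes $O(n)$ instructions, in at most seven runs of equal instructions.

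Using moves, we can evaluate any fixed Boolean circuit on bits stored near boundedly many consecutive marks. Intermediate values go to unused cells near the mark, and a value on an unsuitable track is first copied to another one. We can then add the output to a further cell, and reverse the evaluation to clear the intermediate values. Using the local rule of $t$, we write $(ty)_j$ next to $y_j$ in this way. Using the local rule of $t^{-1}$, we add $y_j$ to its own cells, which erases it. Then we transfer $(ty)_j$ to those cells. All this takes boundedly many moves.

Let $\kappa$ be the gate adding the product of the mark and the first work bit to the trigger bit. The program consists of $\kappa$, the moves above, a run of identity gates, and $\kappa$ again. If $C_0$ is large, the total length can be made exactly $P$, with at least $n$ identity gates in that run. Let $\Phi(y)$ be the diagram with row $0$ equal to $R(y)$, in which this program starts at every row divisible by $P$. Row $P\theta$ is then $R(t^\theta y)$ for all $\theta \in \Z$.

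Thus $\Phi(ty) = t^P\Phi(y)$. Also $\Phi(\sigma y)$ is the translate of $\Phi(y)$ by $(2n,0)$, which is $\sigma^nt^{-n}\Phi(y)$. This gives \eqref{it:Equiv}. The origin of $\sigma^it^\theta\Phi(y)$ is the cell $(2i,i+\theta)$ of $\Phi(y)$. The marks never change, which gives \eqref{it:Mark}. The trigger bit under a mark can be nonzero only in rows divisible by $P$, which gives \eqref{it:Trigger}. For \eqref{it:Blank}, place the origin in column $n$, in the middle of the run of identity gates. For \eqref{it:Local}, the cells in question have coordinates $O(\ell)$, so they are determined by the instructions and $O(\ell)$ central cells of row $0$.

It remains to prove \eqref{it:Few}. The implied constants may now depend on $K$. The program has boundedly many runs, each a single gate, a repeated shift or a repeated identity. Call a row a \emph{station} if a run starts from it. In every component, all stations vanish outside a set $E$ of columns which is a union of boundedly many classes modulo $2n$. A segment of length $O(\ell)$ of a station is determined by the place of the station in the program, the position of the segment modulo $2n$, and $O(1)$ symbols of some $t^\theta y$. So there are $O(1)$ segments at each position. Only $O(\ell)$ positions allow a nonzero segment, so there are $O(\ell)$ segments in all.

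Consider the word on $[0,\ell)$ in one component of $T^{(i,\theta)}\Phi(y)$. It is read from $\ell$ consecutive rows. It is determined by their instructions and the restriction of any one of them to $J = [2i-\ell, 2i+3\ell]$. Fix $i$ modulo $n$.
\begin{itemize}
\item Suppose one of the rows is a station. There are $O(\ell)$ choices for which row this is and for its place in the program, and these determine the instructions. There are $O(1)$ choices for its restriction to $J$.
\item Otherwise the rows lie within one of $O(1)$ runs, and the first of them is a station with at most one track translated. There are $O(\ell)$ choices for that track on $J$, and $O(1)$ for the other tracks.
\end{itemize}
So each component has $O(\ell)$ possible words, and there are $O(\ell^d)$ words for the given $i$. If $J \cap E = \emptyset$, all stations vanish on $J$, and the lists of candidates just described do not depend on $i$. Only $O(\ell)$ residues of $i$ have $J \cap E \neq \emptyset$. The total is $O(\ell^{d+1})$.
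\end{proof}

\section{Groups}

We next describe the groups that will act. Let $F$ be a nontrivial finite group. In the free product $F * \Z^d$, write $a^{(\eta)} = \eta^{-1}a\eta$ for $a \in F$ and $\eta \in \Z^d$. Every element has the form
\begin{equation}
\label{eq:Form}
g = \theta \, a_1^{(\eta_1)} \cdots a_s^{(\eta_s)}, \qquad \theta \in \Z^d.
\end{equation}
For $W \subset \Z^d$, let $g[W] \in F$ be the product, in order, of those $a_j$ with $\eta_j \in W$. For a subgroup $\Gamma \leq \Z^d$, the image of $g$ in $F \wr (\Z^d/\Gamma)$ is trivial if and only if $\theta \in \Gamma$ and $g[W] = 1$ for all cosets $W$ of $\Gamma$.

\begin{definition}
Let $\Z^d = \Gamma_0 > \Gamma_1 > \cdots$ be a strictly decreasing chain of subgroups of finite index with trivial intersection. Let $G(F,(\Gamma_k))$ be the image of $F * \Z^d$ in $\prod_k F \wr (\Z^d/\Gamma_k)$.
\end{definition}

\begin{lemma}
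\label{lem:Groups}
The group $G(F,(\Gamma_k))$ maps onto $F \wr \Z^d$, and this map is an isomorphism if $F$ is abelian. If $F$ is not abelian and $d = 1$, then only countably many chains give a group of any one isomorphism type.
\end{lemma}

\begin{proof}
For large $k$, distinct $\eta_j$ in \eqref{eq:Form} lie in distinct cosets of $\Gamma_k$. So an element that is trivial in $G(F,(\Gamma_k))$ is trivial in $F \wr \Z^d$. If $F$ is abelian, the converse holds because $g[W]$ is the product of the elements $g[\{\eta\}]$ over $\eta \in W$.

Let $d = 1$ and suppose $[a,a'] \neq 1$. The image of $c_n = [a,a'^{(n)}]$ in $F \wr (\Z/\Gamma_k)$ is the lamp $[a,a']$ at the origin if $n \in \Gamma_k$, and is trivial otherwise. So the relations $c_n = c_m$ partition the nonzero integers into the sets $\Gamma_k \setminus \Gamma_{k+1}$, and the kernel of $F * \Z \to G(F,(\Gamma_k))$ determines the chain. There are only countably many homomorphisms from $F * \Z$ to a given countable group.
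\end{proof}

\section{The example and its automorphisms}
\label{sec:Example}

Throughout this section we fix a nontrivial finite group $F$, an integer $d \geq 1$, and a function $\omega$ tending to infinity.

We choose inductively powers of two $n_k \geq C_0$ and distinct primes $P_{k,1}, \ldots, P_{k,d}$ in $[C_0n_k, 2^dC_0n_k]$, which exist by Bertrand's postulate. We impose four lower bounds on the $n_k$, labeled (L1)--(L4). In each of them, the bound on a term of the sequence depends only on earlier choices, so they can be satisfied together.

Let $\Phi_k$, $M_k$ and $\Delta_k$ be given by Lemma~\ref{lem:Simulation}, and put $\Psi_k = \Phi_1 \circ \cdots \circ \Phi_k$ and $L_k = M_1 \cdots M_k$. Then $\Psi_k \circ T^u = T^{L_ku} \circ \Psi_k$. Put $N_k = n_1 \cdots n_k$ and $Q_{k,e} = P_{1,e} \cdots P_{k,e}$, with empty products equal to $1$. By induction,
\[ L_k(i,\theta) = (N_ki, \; (Q_{k,e}\theta_e - q_{k,e}i)_e), \]
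where $q_{0,e} = 0$ and $q_{k,e} = n_k(q_{k-1,e} + Q_{k-1,e})$. Let $q_k = (q_{k,e})_e$ and $\Gamma_k = \prod_e Q_{k,e}\Z$. The index $I_k$ of $\Gamma_k$ in $\Z^d$ is odd. We require:
\begin{itemize}
\item[(L1)] $n_k$ exceeds all earlier primes and all the numbers $q_{k-1,e} + Q_{k-1,e}$.
\end{itemize}
Then all the primes are distinct, and by induction $q_{k,e}$ is coprime to $Q_{k,e}$. Hence $q_k$ generates $\Z^d/\Gamma_k$. Note also that
\begin{equation}
\label{eq:Lattice}
(mN_k,\theta) \in L_k\Z^{d+1} \iff \theta \in -mq_k + \Gamma_k.
\end{equation}

For $y \in Y^d$ and a site $i \in \Z$, define the \emph{trigger set}
\[ \Tr(y,i) = \{\theta \in \Z^d \mid \tau(T^{(i,\theta)}y) = 1\}. \]
The \emph{sites of level $j$} are $S_j = N_{j-1} + N_j\Z$, and we write $S_{\leq k} = S_1 \cup \cdots \cup S_k$.

\begin{lemma}
\label{lem:Triggers}
Let $y \in \Psi_k(Y^d)$. If $i \in S_j$ with $j \leq k$, then
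\[ \Tr(y,i) = -(i/N_{j-1})\,q_{j-1} + \Gamma_{j-1}. \]
If $i \in N_k\Z$, then $\Tr(y,i)$ is contained in a coset of $\Gamma_k$. All other trigger sets are empty.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Simulation}\eqref{it:Trigger} $k$ times. We find that $\tau(T^vy) = 1$ whenever $v = L_{j-1}(i',\theta')$ with $j \leq k$ and $i' \equiv 1 \bmod n_j$, and that $\tau(T^vy) = 0$ for all other $v \notin L_k\Z^{d+1}$. Now use \eqref{eq:Lattice}.
\end{proof}

We let $F * \Z^d$ act by automorphisms on the subshift $Y^d \times F^\Z$ by
\[ \theta(y,z) = (T^{(0,\theta)}y, z), \qquad a(y,z) = (y, (a^{\tau(\sigma^iy)}z_i)_i). \]
An element written as in \eqref{eq:Form} then acts by
\begin{equation}
\label{eq:Action}
g(y,z) = (T^{(0,\theta)}y, \lambda z), \qquad \lambda_i = g[\Tr(y,i)].
\end{equation}
By compactness we can fix $y^* \in \bigcap_k \Psi_k(Y^d)$. Let $V \leq F^\Z$ be the group of all sequences $\lambda$ arising in \eqref{eq:Action} for $y = y^*$. Let $V_k$ be the group obtained from $V$ by replacing all entries outside $S_{\leq k}$ by $1$.

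\begin{lemma}
\label{lem:Vk}
We have $|V_k| \leq |F|^{I_0 + \cdots + I_{k-1}}$ and $\sigma^{N_k}V_k = V_k$. All elements of $V_k$ have period $N_kI_{k-1}$.
\end{lemma}

\begin{proof}
On $S_j$, the entry $\lambda_i$ depends only on a coset of $\Gamma_{j-1}$. This gives the bound, and Lemma~\ref{lem:Triggers} gives the period. The point $T^{(N_k,-q_k)}y^*$ is in $\Psi_k(Y^d)$, so on $S_{\leq k}$ it has the same trigger sets as $y^*$. Thus shifting by $N_k$ has the same effect on $S_{\leq k}$ as translating all the $\eta_j$ in \eqref{eq:Form} by $q_k$.
\end{proof}

We now choose the initial state of the lamps. Call the intervals $[mN_k,(m+1)N_k)$ the \emph{$k$-blocks}. Let $D_0 = 1$, and for $k \geq 1$ let $D_k$ be the least power of two exceeding $|V_k|$. List the elements of $V_k$, with repetitions, as $\alpha_{k,m}$ for $m \in \Z/D_k\Z$, so that $\alpha_{k,0} = \alpha_{k,-1} = 1$. Define $z_k \in F^\Z$ by
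\[ z_k(mN_{k+1} + r) = \alpha_{k,m}(r), \qquad 0 \leq r < N_{k+1}. \]
On each $(k+1)$-block, $z_k$ agrees with an element of $V_k$. Since $z_k$ is trivial on $[-N_{k+1},N_{k+1})$, the pointwise product $z^* = \cdots z_3z_2z_1$ is well defined. We require:
\begin{itemize}
\item[(L2)] $n_{k+2} \geq D_kI_{k+1}$.
\end{itemize}
Then $D_k \mid n_{k+2}$. So $w_k = z_{k-1} \cdots z_1$ has period $D_{k-1}N_k$, which divides $N_{k+1}$.

\begin{lemma}
\label{lem:Shape}
Let $\lambda \in V$. The sequence $\lambda z^*$ is trivial outside $S_{\leq k+1} \cup N_{k+1}\Z$. For every $(k+2)$-block there is $\mu \in V_k$ such that $\lambda z^* = \mu z_kw_k$ at the sites of $S_{\leq k}$ in that block.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:Triggers}. On the given block, each $z_j$ with $j > k$ agrees with an element of $V_j$, and only finitely many of them are nontrivial there. These elements and $\lambda$ restrict to elements of $V_k$, and $\mu$ is their product.
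\end{proof}

Let $\Omega$ be the closure of the set of points
\begin{equation}
\label{eq:Orbit}
\sigma^i(T^{(0,\theta)}y^*, \lambda z^*), \qquad i \in \Z, \; \theta \in \Z^d, \; \lambda \in V.
\end{equation}
This is the orbit closure of $(y^*,z^*)$ under $\sigma$ and $F * \Z^d$. Using the continuity of $\Psi_k$, we require:
\begin{itemize}
\item[(L3)] $n_{k+1} > 2k$, and $\Psi_k(y)$ agrees with $\Psi_k(o)$ on $[0,k]$ whenever $y$ agrees with $o$ on $[-n_{k+1}/10, n_{k+1}/10]$.
\end{itemize}

\begin{lemma}
\label{lem:Unique}
The subshift $\Omega$ has a unique minimal subshift $X$. In particular, $X$ is invariant under $F * \Z^d$.
\end{lemma}

\begin{proof}
Fix $k \geq 1$. We find a word of length $k+1$ that occurs in every $(k+2)$-block of every point $(T^{(0,\theta)}y^*, \lambda z^*)$.

Take $u^*$ from Lemma~\ref{lem:Simulation}\eqref{it:Blank} for $\Phi_{k+1}$. The first coordinate of $L_ku^*$ is $N_{k+1}/2$. Since $q_{k+1}$ generates $\Z^d/\Gamma_{k+1}$, equation \eqref{eq:Lattice} shows that for the given $\theta$ we have
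\[ (i,\theta) \in L_ku^* + L_{k+1}\Z^{d+1}, \qquad i = mN_{k+1} + N_{k+1}/2, \]
for all $m$ in some residue class modulo $I_{k+1}$. For such $m$, the point $T^{(i,\theta)}y^*$ has the form $\Psi_k(T^{u^*}\Phi_{k+1}(y))$. By (L3), the first component of our point reads $\Psi_k(o)_{[0,k]}$ on $[i,i+k]$.

Now fix a $(k+2)$-block, and take $\mu$ from Lemma~\ref{lem:Shape}. By Lemma~\ref{lem:Vk}, $\mu' = \sigma^{mN_{k+1}}\mu$ is an element of $V_k$, and it is the same for all $m$ in our residue class. The block contains $n_{k+2} \geq D_kI_{k+1}$ consecutive $(k+1)$-blocks, and $D_k$ is coprime to $I_{k+1}$. So we can choose $m$ in the residue class such that $[i,i+k]$ lies in the block and $\alpha_{k,m} = \mu'^{-1}$. The interval $[i,i+k]$ avoids $S_{k+1} \cup N_{k+1}\Z$. On this interval, therefore, $\lambda z^*$ reads the same word as $w_k$ does on $N_{k+1}/2 + [0,k]$.

The word we found depends only on $k$, and it occurs with uniformly bounded gaps, so it occurs in every point of $\Omega$. Any two minimal subshifts of $\Omega$ thus share arbitrarily long words. By compactness they intersect, so they are equal.
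\end{proof}

\begin{lemma}
\label{lem:Faithful}
The automorphisms $\sigma$ and $F * \Z^d$ generate a copy of $\Z \times G(F,(\Gamma_k))$ in $\Aut(X)$.
\end{lemma}

\begin{proof}
Let $g$ be as in \eqref{eq:Form}, and suppose $\sigma^ig$ fixes $(y,z) \in X$. Then $T^{(i,\theta)}y = y$. For each $k$, the point $y$ is a translate of a point of $\Psi_k(Y^d)$, since these translates form a closed set. By Lemma~\ref{lem:Triggers}, the sites of $y$ whose trigger sets are cosets of $\Gamma_{k-1}$ form a translate of $S_k$. This set of sites is invariant under adding $i$, so $N_k \mid i$ for all $k$, and $i = 0$. Then $\theta$ preserves a coset of each $\Gamma_k$, so $\theta = 0$.

Every coset $W$ of $\Gamma_{k-1}$ occurs as a trigger set of $y$, because $n_kq_{k-1}$ generates $\Z^d/\Gamma_{k-1}$. By \eqref{eq:Action} we have $g[W] = 1$. So $g$ is trivial in $G(F,(\Gamma_k))$.

Conversely, suppose $g$ is trivial in $G(F,(\Gamma_k))$. Then $\theta = 0$, and $g[W] = 1$ when $W$ is a coset of some $\Gamma_k$. By Lemma~\ref{lem:Groups} the same holds when $W$ has at most one element. Every trigger set of a translate of $y^*$ is of one of these kinds. So $g$ fixes the points \eqref{eq:Orbit}, and hence all of $\Omega$.
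\end{proof}

\begin{lemma}
\label{lem:Complexity}
If $N_k \leq n < N_{k+1}$ with $k \geq 1$, then $p_\Omega(n) \leq c_kn^{d+1}$. The constant $c_k$ depends only on $k$ and the choices made before $n_k$.
\end{lemma}

\begin{proof}
We count the words on $[0,n)$ in the points \eqref{eq:Orbit}. Each $\Delta_j$ is a transversal for $M_j\Z^{d+1}$, so we can write
\[ (i,\theta) = v_1 + L_1v_2 + \cdots + L_{k-1}v_k + L_ku, \qquad v_j \in \Delta_j. \]
There are $N_kI_k \leq (2^dC_0)^{dk}N_k^{d+1}$ choices for $(v_1,\ldots,v_k)$. We have
\[ T^{(i,\theta)}y^* = T^{v_1}\Phi_1(T^{v_2}\Phi_2(\cdots T^{v_k}\Phi_k(y) \cdots)), \]
where $y$ has the form $T^u\Phi_{k+1}(y')$. Let $\ell = C_1^kn/N_k$. By $k$ applications of Lemma~\ref{lem:Simulation}\eqref{it:Local}, the first component of our word is determined by the $v_j$ and $y_{[-\ell,\ell]}$. The length of $y_{[-\ell,\ell]}$ is at most $3\ell \leq 3C_1^kn_{k+1}$. By Lemma~\ref{lem:Simulation}\eqref{it:Few}, there are at most $C(3C_1^k)(3\ell)^{d+1}$ choices for it. So far we have made at most $c'_kn^{d+1}$ choices, where $c'_k$ depends only on $k$.

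The second component is $\lambda z^*$ on $[i,i+n)$. The $v_j$ determine $i$ modulo $N_k$. By Lemma~\ref{lem:Simulation}\eqref{it:Mark}, the word $y_{[-\ell,\ell]}$ then determines where the interval meets $N_{k+1}\Z$ and $S_{k+1}$. It meets each at most once, and there are at most $|F|^2$ choices for the lamps at those sites. Choosing $i$ modulo $D_{k-1}N_k$, in one of $D_{k-1}$ ways, determines $w_k$ on the interval. The interval meets at most two $(k+1)$-blocks. On each of them, by Lemma~\ref{lem:Shape}, $\lambda z^*$ agrees on $S_{\leq k}$ with an element of $V_kw_k$. Since $\sigma^{N_k}V_k = V_k$, this leaves at most $|V_k|^2$ choices. All other lamps are trivial.

Altogether $p_\Omega(n) \leq c'_k |F|^2 D_{k-1} |V_k|^2 n^{d+1}$. Lemma~\ref{lem:Vk} bounds $D_{k-1}$ and $|V_k|$ in terms of the choices made before $n_k$.
\end{proof}

The last requirement is:
\begin{itemize}
\item[(L4)] $\omega(n) \geq c_k$ for all $n \geq n_k$.
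\end{itemize}

\begin{theorem}
\label{thm:Main}
Let $F$ be a nontrivial finite group, $d \geq 1$ and $\omega(n) \to \infty$. For continuum many chains $(\Gamma_k)$, there is a minimal subshift $X$ such that $p_X(n) \leq n^{d+1}\omega(n)$ for all large $n$, and $\Aut(X)$ contains $\langle\sigma\rangle \times G(F,(\Gamma_k))$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:Unique}, \ref{lem:Faithful} and~\ref{lem:Complexity} with (L4). At each step $n_k$ can be any large enough power of two, so there are infinitely many possibilities for $\Gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Lamplighters} and~\ref{thm:Threshold}]
If $F$ is abelian, then $G(F,(\Gamma_k)) = F \wr \Z^d$ by Lemma~\ref{lem:Groups}. The first part of Theorem~\ref{thm:Lamplighters} follows from Theorem~\ref{thm:Necessary}, and from Theorem~\ref{thm:Main} with $\omega(n) = \varphi(n)/n^{d+1}$. The second part is Theorem~\ref{thm:Nonabelian}.

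The first claim of Theorem~\ref{thm:Threshold} is Theorem~\ref{thm:Quadratic}. For the second, take $d = 1$ and $F = A_5$ in Theorem~\ref{thm:Main}. By Lemma~\ref{lem:Groups} we obtain continuum many isomorphism types. All these groups map onto $A_5 \wr \Z$, which has exponential growth and is not virtually solvable.
\end{proof}

\subsection{Comparisons and remaining cases}

Minimality is essential in Theorem~\ref{thm:Nonabelian}. Take $d$ binary tracks, each containing at most one $1$, and a further track containing at most one non-blank symbol, taken from $F$. Let $\Z^d$ shift the binary tracks, and let $F$ multiply the non-blank symbol when all $d$ ones are in its column. This is a faithful action of $F \wr \Z^d$ for every finite $F$, on a subshift of polynomial complexity.

In zero entropy, Theorem~\ref{thm:Lamplighters} says that $F \wr \Z^d$ acts faithfully on a minimal subshift exactly when $F$ is abelian. By a theorem of Gruenberg \cite{Gr57}, this is also the condition for $F \wr \Z^d$ to be residually finite. For non-abelian $F$, Theorem~\ref{thm:Main} provides a residually finite cover of $F \wr \Z^d$ instead.

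One case of the classification is left open: we do not know whether $F \wr \Z$, with $F$ finite and not abelian, acts faithfully on a minimal subshift of positive entropy. We have exhibited subgroups of $\Aut(X)$, and have not computed the whole group. All the subgroups we construct are (locally finite)-by-abelian, and we do not decide whether a minimal subshift of positive entropy can have a non-amenable automorphism group.

\end{document}
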